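\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Opp}{\mathrm{Opp}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\chinf}{\mathrm{ch}(X^\infty)}
\newcommand{\bd}{\partial_\infty}
\newcommand{\prob}{\mathrm{Prob}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\iso}{Isom}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Flag limit sets of affine buildings]{Flag limit sets of affine buildings: a short proof of $C^\ast$-simplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a group of general type, in the sense of Ciobotaru and Le Bars, acting properly on a locally finite affine building. We give a short proof that the flag limit set of $G$ is a $G$-boundary on which the action is topologically free modulo a finite kernel. Hence $G$ is $C^\ast$-simple if and only if it has no non-trivial finite normal subgroup. Ciobotaru and Le Bars state $C^\ast$-simplicity without this condition, and we show by example that it cannot be omitted. In place of their barycenter map, the proof uses two apartments with disjoint boundaries.
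\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the reduced $C^\ast$-algebra of a discrete group of isometries of an affine building. In \cite{CLB}, Ciobotaru and Le Bars introduced the groups \emph{of general type}, a substitute for Zariski-dense subgroups that makes sense for exotic buildings. They approached the $C^\ast$-simplicity of these groups through a theory of barycenters for triples of chambers at infinity.

We give a direct proof, which takes about a page (Section~\ref{section simplicity}). It also shows that their theorem needs one further hypothesis, and that this hypothesis is necessary and sufficient.

\subsection{Groups of general type and their flag limit sets}

Throughout, $X$ is a locally finite affine building of any type, possibly reducible or exotic. We write $\chinf$ for the compact space of its chambers at infinity, and $\Opp(C)$ for the set of chambers opposite $C\in\chinf$. A hyperbolic isometry $g$ is \emph{strongly regular} if the endpoints of one of its axes are interior to two opposite chambers. These are its attracting chamber $C_g^+$ and its repelling chamber $C_g^-$.

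\begin{Def}[{\cite[\S4]{CLB}}]\label{def general type}
A group $G<\iso(X)$ is \emph{of general type} if it contains a strongly regular element, and if
\[M\cap\Opp(C_1)\cap\dots\cap\Opp(C_k)\neq\emptyset\]
whenever $M\subseteq\chinf$ is non-empty, closed and $G$-invariant and $C_1,\dots,C_k\in\chinf$. Its \emph{flag limit set} $\Lambda=\Lambda_{\mathcal F}(G)$ is the closure of
$\{C_g^+\mid g\in G\text{ strongly regular}\}$.
\end{Def}

\subsection{$C^\ast$-simplicity}

A discrete group $G$ is \emph{$C^\ast$-simple} if the $C^\ast$-algebra $C_r^\ast(G)$ generated by its left regular representation $\lambda$ is simple. Our main result is as follows.

\begin{thm}[$C^\ast$-simplicity]\label{thm simplicity}
Suppose that $G<\iso(X)$ is of general type and acts properly on $X$. Then $G$ is $C^\ast$-simple if and only if it has no non-trivial finite normal subgroup.
\end{thm}

For linear groups, $C^\ast$-simplicity is equivalent to triviality of the amenable radical. This goes back to Bekka, Cowling and de la Harpe \cite{BCH} for lattices, and to Poznansky \cite{Poz} in general; see also \cite{BKKO}. Barnett, Gondek and Kalantar \cite{BGK} recently proved the same equivalence for finitely generated groups with rapid decay. Neither linearity nor rapid decay is assumed here.

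As in \cite{CLB}, we deduce Theorem~\ref{thm simplicity} from a dynamical statement, by the criterion of Kalantar and Kennedy recalled in Section~\ref{section boundaries}.

\begin{thm}\label{thm boundary}
Suppose that $G<\iso(X)$ is of general type and acts properly on $X$, and let $N$ be the kernel of $G\curvearrowright\Lambda$. Then $\Lambda$ is a $G$-boundary, $N$ is finite and equals the amenable radical of $G$, and $G/N$ acts topologically freely on $\Lambda$. In particular, $G/N$ is $C^\ast$-simple.
\end{thm}

Theorems~1.2 and~1.3 of \cite{CLB} assert that $G$ itself is always $C^\ast$-simple and acts topologically freely on $\Lambda$. \emph{In that generality both statements are false.} Appendix~\ref{section example} describes a faithful, proper action of general type of $F_2\times\mathbb Z/2\mathbb Z$ on a tree, and a similar example in higher rank. The two theorems above establish the statements of \cite{CLB} for every group for which they are true. The correction makes no difference in the following cases.

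\begin{cor}\label{cor cases}
Let $G$ be as in Theorem~\ref{thm boundary}. If $G$ is torsion-free, or acts cocompactly on $X$, or has $\Lambda=\chinf$, then $N$ is trivial and $G$ is $C^\ast$-simple.
\end{cor}

The proof of Theorem~\ref{thm boundary} has three steps.
\begin{enumerate}
\item In the limit, the powers of a strongly regular element push any probability measure onto the finitely many chambers of an apartment. One element of $G$ moves these chambers into the basin of attraction, and a second limit gives a Dirac mass. This proves minimality and strong proximality together. The two limits are taken one after the other, so we do not need the sequence contracting all chambers that is built in \cite[Proposition~6.3]{CLB}.
\item Step (1) produces two apartments with disjoint boundaries, spanned by four chambers of $\Lambda$. These four chambers have finite stabilizer. This replaces the generic triples and the barycenter map of \cite[\S5]{CLB}.
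\item Some finite subset of $\Lambda$ therefore has stabilizer exactly $N$, and step (1) moves it into any non-empty open subset of $\Lambda$. This gives topological freeness, with no use of harmonic measures or of the density of big cells.
\end{enumerate}

Several ingredients are borrowed. The choice of $\Lambda$ as a boundary, and the use of chambers opposite a whole apartment, come from \cite{CLB}. The limit point argument in step (2) also appears there, in the construction of the barycenter. Step (1) follows a pattern familiar from linear groups \cite[Chapter~VI]{Mar}, and step (3) adapts an argument from the proof of \cite[Theorem~6.2]{BKKO}. We use two earlier theorems, Proposition~\ref{prop dynamics} and Theorem~\ref{thm KK}, on which \cite{CLB} also relies. Their short proofs are included, so that only standard facts are assumed.

\subsection{Related developments}

Selflessness, a strengthening of $C^\ast$-simplicity, is known for non-trivial linear groups with trivial amenable radical \cite{Vig}. It is also known for type-preserving cocompact lattices of type $\tilde A_2$, and for those of type $\tilde C_2$ that act freely \cite{LLV}. Triples of chambers are studied further in \cite{CLB2}. We do not treat the results of \cite{CLB} on stationary measures and Poisson boundaries.

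\section{Affine buildings}\label{section buildings}

We equip $X$ with its complete apartment system and its $\mathrm{CAT}(0)$ metric $d$, and write $\bd X$ for the visual boundary. As in \cite{CLB}, the spherical building at infinity $X^\infty$ is assumed to be thick. This serves only to ensure that every isometry acts simplicially on $X^\infty$, and it can be dropped for groups of automorphisms. Isometries need not preserve types. The action of $G$ is \emph{proper} if $\{h\in G\mid d(x,hx)\leq R\}$ is finite for all $x\in X$ and $R>0$. In that case $G$ is countable.

\subsection{Spherical building at infinity}

The following facts are standard; see \cite[Chapter~11]{AB} and \cite{Par}.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} Each apartment $A$ of $X$ determines an apartment $A^\infty$ of $X^\infty$. Its set of chambers $\ch(A^\infty)$ is finite, and their closures cover the sphere $\bd A$.
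\item\label{B2} Any two chambers at infinity lie in some $A^\infty$. If they are opposite, then $A$ is unique and their closures are disjoint, being antipodal simplices of $\bd A$.
\item\label{B3} If $A^\infty$ and $B^\infty$ share a chamber $C$, then $A\cap B$ contains a sector representing $C$, and some isomorphism $B\to A$ fixes $A\cap B$ pointwise.
\end{enumerate}

\subsection{The cone topology}

For $C\in\chinf$, let $\xi_C\in\bd X$ be its center, that is, the direction of the sum of the unit vectors pointing to its vertices. The cone topology on $\chinf$ is the one induced from $\bd X$ by $C\mapsto\xi_C$. It is compact and metrizable, isometries act by homeomorphisms, and each set $\Opp(C)$ is open; see \cite[\S6]{GKVW}. By \ref{B1}, for every apartment $A$ the set
\[\Opp(A):=\bigcap_{D\in\ch(A^\infty)}\Opp(D)\]
is open as well.

\subsection{Strongly regular elements}

A strongly regular element $g$ preserves the apartment $A_g$ spanned by $C_g^+$ and $C_g^-$, and this apartment contains its axes. Some positive power of $g$ fixes the finitely many vertices of $A_g^\infty$, and so acts on $A_g$ by a translation. Passing to this power does not change $C_g^\pm$. The next result and its proof are due to Caprace and Ciobotaru.

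\begin{prop}[{\cite[Proposition~2.10]{CC}}]\label{prop dynamics}
Let $g$ be strongly regular and act on $A=A_g$ by a translation. For each $C\in\chinf$, the sequence $g^nC$ converges to a chamber $\rho(C)\in\ch(A^\infty)$. If $C$ is opposite $C_g^-$, then $\rho(C)=C_g^+$.
\end{prop}

\begin{proof}
Choose an apartment $B$ with $C,C_g^-\in\ch(B^\infty)$. By \ref{B3}, there are a sector $S\subseteq A\cap B$ representing $C_g^-$ and an isomorphism $\phi\colon B\to A$ fixing $S$ pointwise. Put $\rho(C):=\phi(C)$. This chamber is $C_g^+$ when $C$ is opposite $C_g^-$.

Fix $o\in A$ and $R>0$. Since $g^{-1}$ translates $A$ in a direction interior to $S$, for large $n$ the ball of $A$ with center $g^{-n}o$ and radius $R$ lies in $S$. The rays from $g^{-n}o$ to $\xi_C$ and to $\xi_{\rho(C)}$ correspond under $\phi$, so they agree up to time $R$. Applying $g^n$, which fixes $\rho(C)$, we find that the rays from $o$ to $\xi_{g^nC}$ and to $\xi_{\rho(C)}$ agree up to time $R$.
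\end{proof}

\section{Topological boundaries}\label{section boundaries}

Let a countable group $\Gamma$ act by homeomorphisms on a non-empty compact metrizable space $Y$, and give $\prob(Y)$ the weak-$\ast$ topology. The space $Y$ is a \emph{$\Gamma$-boundary} if the action is minimal and strongly proximal. Equivalently, the orbit closure of each $\nu\in\prob(Y)$ contains every Dirac mass. The action is \emph{topologically free} if no element other than the identity fixes a non-empty open set pointwise.

We need only one direction of the Kalantar--Kennedy theorem. The proof below follows Haagerup \cite{Haa}; see also Kennedy \cite{Ken}.

\begin{thm}[{\cite{KK}, \cite[Theorem~3.1]{BKKO}}]\label{thm KK}
If $\Gamma$ has a topologically free boundary $Y$, then $\Gamma$ is $C^\ast$-simple.
\end{thm}

\begin{proof}
By Baire's theorem, some $y\in Y$ has trivial stabilizer. For $f\in C(Y)$, let $m(f)\in B(\ell^2(\Gamma))$ be multiplication by $t\mapsto f(ty)$, so that $\lambda(s)m(f)\lambda(s)^\ast=m(f\circ s^{-1})$.

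Let $I$ be a proper closed ideal of $C_r^\ast(\Gamma)$. The states of $B(\ell^2(\Gamma))$ that vanish on $I$ form a non-empty compact set, invariant under conjugation by $\lambda(\Gamma)$. Its image under $\varphi\mapsto\varphi\circ m$ is a non-empty closed invariant subset of $\prob(Y)$. Hence one of these states $\varphi$ satisfies $\varphi\circ m=\delta_y$.

Given $s\neq e$, choose a real $f\in C(Y)$ with $f(y)=1$ and $f\cdot(f\circ s^{-1})=0$. Since $\varphi\big((1-m(f))^2\big)=0$, the Cauchy--Schwarz inequality gives
\[\varphi(\lambda(s))=\varphi\big(m(f)\lambda(s)m(f)\big)=0.\]
So $\varphi$ restricts to the canonical trace of $C_r^\ast(\Gamma)$. This trace is faithful, and therefore $I=0$.
\end{proof}

\section{$C^\ast$-simplicity}\label{section simplicity}

We now prove the results stated in the introduction. Let $G<\iso(X)$ be of general type. The set $\Lambda$ is non-empty and compact, and it is $G$-invariant because $sC_g^+=C^+_{sgs^{-1}}$. It also contains each $C_g^-=C^+_{g^{-1}}$. An open set that meets the closure of an orbit meets the orbit, so Definition~\ref{def general type} gives:
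\begin{equation}\label{eq orbit}
\text{for every apartment $A$, every $G$-orbit in $\chinf$ meets $\Opp(A)$.}
\end{equation}

\subsection{Strong proximality}

\begin{prop}\label{prop proximal}
For all $\nu\in\prob(\chinf)$ and $C\in\Lambda$, we have $\delta_C\in\overline{G\nu}$. In particular, $\Lambda$ is a $G$-boundary.
\end{prop}

\begin{proof}
The set $\overline{G\nu}$ is closed and $G$-invariant. It is thus enough to treat $C=C_g^+$, where $g\in G$ is strongly regular and acts on $A=A_g$ by a translation. By Proposition~\ref{prop dynamics} and dominated convergence, $g^n\nu$ tends to a measure $\nu'\in\overline{G\nu}$ supported on $\ch(A^\infty)$.

By \eqref{eq orbit}, there is $s\in G$ with $s^{-1}C_g^-\in\Opp(A)$. Then $s\nu'$ is supported on finitely many chambers opposite $C_g^-$. Proposition~\ref{prop dynamics} now gives $g^ns\nu'\to\delta_{C_g^+}$, so $\delta_{C_g^+}\in\overline{G\nu}$.
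\end{proof}

\begin{cor}\label{cor move}
If $E\subseteq\chinf$ is finite and non-empty, and $U\subseteq\chinf$ is an open set meeting $\Lambda$, then $sE\subseteq U$ for some $s\in G$.
\end{cor}

\begin{proof}
Let $\nu$ be the uniform measure on $E$. Proposition~\ref{prop proximal} gives $s\in G$ with $(s\nu)(U)>1-1/|E|$.
\end{proof}

\subsection{Two apartments with disjoint boundaries}

From now on $G$ acts properly. For $E\subseteq\Lambda$, let $G_E$ be the subgroup fixing every chamber of $E$. Thus $N=G_\Lambda$.

\begin{prop}\label{prop finite}
There is a non-empty finite set $E\subseteq\Lambda$ such that $G_E$ is finite.
\end{prop}

\begin{proof}
Let $g\in G$ be strongly regular and put $A=A_g$. The open set $\Opp(A)$ meets $\Lambda$ by \eqref{eq orbit}, so Corollary~\ref{cor move} gives $s\in G$ with $s\,\ch(A^\infty)\subseteq\Opp(A)$. Every chamber at infinity of $sA$ is then opposite every chamber at infinity of $A$. By \ref{B1} and \ref{B2},
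\[\bd A\cap\bd(sA)=\emptyset.\]

Take $E=\{C_g^+,C_g^-,sC_g^+,sC_g^-\}$. By \ref{B2}, the group $G_E$ preserves both $A$ and $sA$. If it were infinite, properness would give $x\in A$ and $h_n\in G_E$ such that $h_nx$ converges to a point $\xi\in\bd A$. The points $h_nsx\in sA$ stay at distance $d(x,sx)$ from $h_nx$, so they also converge to $\xi$. Hence $\xi\in\bd(sA)$, a contradiction.
\end{proof}

\subsection{Topological freeness}

\begin{prop}\label{prop free}
The group $N$ is finite. Any $h\in G$ that fixes pointwise a non-empty open subset of $\Lambda$ belongs to $N$.
\end{prop}

\begin{proof}
Among the sets $E$ of Proposition~\ref{prop finite}, choose one for which $|G_E|$ is smallest. Then $G_{E\cup\{C\}}=G_E$ for every $C\in\Lambda$. So $G_E=N$, and $N$ is finite.

Suppose that $h$ fixes $U\cap\Lambda\neq\emptyset$ pointwise, where $U$ is open. By Corollary~\ref{cor move}, there is $s\in G$ with $sE\subseteq U\cap\Lambda$. Therefore $h\in G_{sE}=sNs^{-1}=N$.
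\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems~\ref{thm simplicity} and~\ref{thm boundary}]
By Propositions~\ref{prop proximal} and~\ref{prop free}, $N$ is finite and $\Lambda$ is a topologically free $G/N$-boundary. Theorem~\ref{thm KK} shows that $G/N$ is $C^\ast$-simple.

To identify $N$ we use a standard argument \cite{Fur}. An amenable normal subgroup of $G$ fixes some $\nu\in\prob(\Lambda)$. By normality it fixes $\overline{G\nu}$ pointwise, so it lies in $N$ by Proposition~\ref{prop proximal}. Thus $N$ is the amenable radical.

If $G$ has no non-trivial finite normal subgroup, then $N$ is trivial and $G$ is $C^\ast$-simple. Conversely, a non-trivial finite normal subgroup $K$ gives the central projection $|K|^{-1}\sum_{k\in K}\lambda(k)\notin\{0,1\}$, so $C_r^\ast(G)$ is not simple.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor cases}]
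The torsion-free case is clear, since $N$ is finite.

Suppose that $G$ is cocompact. The fixed set $X^N$ is non-empty, closed, convex and $G$-invariant, so $d(\cdot,X^N)$ is a bounded convex function \cite[II.2.5 and II.2.8]{BH}. It is therefore constant on geodesic lines. Any two points of $X$ lie on a line in some apartment, and hence $X^N=X$.

Suppose that $\Lambda=\chinf$. By \ref{B2}, $N$ preserves each apartment $A$. It fixes the centers of the chambers of $A^\infty$, and these directions span $A$, so it acts on $A$ by translations. Being finite, it fixes $A$ pointwise. Again $X^N=X$.
\end{proof}

\appendix
\section{A group of general type that is not $C^\ast$-simple}\label{section example}

Let $X$ be the Cayley tree of the free group on $a,b,c$. It is a thick, locally finite building of type $\tilde A_1$. Its chambers at infinity are its ends, two ends are opposite when they are distinct, and every hyperbolic isometry is strongly regular.

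Let $F_2=\langle a,b\rangle$ act by left translations. The automorphism $\sigma$ of the free group that fixes $a$ and $b$ and inverts $c$ is an isometry of $X$ of order two, and it commutes with $F_2$. Put
\[G:=F_2\times\langle\sigma\rangle<\iso(X).\]

\begin{prop}
The group $G$ is of general type and acts properly on $X$. It is not $C^\ast$-simple, and its action on $\Lambda$ is not faithful.
\end{prop}

\begin{proof}
The action is proper because $F_2$ acts properly and has index two. The element $a$ is hyperbolic. No end is fixed by non-zero powers of both $a$ and $b$, so every orbit of ends is infinite. Each non-empty invariant set thus contains an end distinct from any given ends $C_1,\dots,C_k$, and $G$ is of general type.

The element $(1+\lambda(\sigma))/2$ is a non-trivial central projection of $C_r^\ast(G)$. Finally, $\sigma$ commutes with every hyperbolic element of $G$ and so fixes its attracting end. Hence $\sigma$ fixes $\Lambda$ pointwise.
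\end{proof}

\begin{rem}
The same thing happens in higher rank. Let $L/\mathbb Q_p$ be a quadratic extension with Galois involution $\sigma$, and let $\Gamma<\PGL_n(\mathbb Q_p)$ be a cocompact lattice, with $n\geq3$. The group $\Gamma\times\langle\sigma\rangle$ acts faithfully and properly on the building of $\PGL_n(L)$. By \cite[Theorem~1.2]{CC}, $\Gamma$ contains a diagonalizable element whose eigenvalues have distinct absolute values, and such an element is strongly regular. By Borel density, every $\Gamma$-orbit of flags is Zariski dense, so it meets every finite intersection of big cells. Thus $\Gamma\times\langle\sigma\rangle$ is of general type, although it has a central involution.
\end{rem}

\begin{rem}
These examples locate the gap in \cite[Proposition~6.8]{CLB}. In the last step of that proof, an element known to fix $U\cap\Lambda$ is taken to fix chambers $g^nD\in U$, where $D$ need not belong to $\Lambda$. The step is valid when $\Lambda=\chinf$.
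\end{rem}

\end{document}
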